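\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}

\begin{document}

\title{Asymptotic integrability at all orders\\ implies integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multiscale test of Degasperis and Procesi gives an infinite sequence of necessary conditions for the integrability of a dispersive wave equation. We prove the conjecture that these conditions are sufficient, for non-degenerate scalar equations in $1+1$ dimensions with a smooth irreducible dispersion curve. If such an equation passes the test at every order for a single carrier wave, it has an infinite hierarchy of commuting local symmetries. The equation may be differential, differential-difference or discrete, of any order, and need not be evolutionary or Hamiltonian.

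Both properties are shown to be equivalent to the absence of non-trivial resonant scattering among four or more waves. We deduce that finitely many orders of the test suffice in any family with fixed linear part and finitely many parameters, and we prove the analogous sufficiency theorem for Kodama's normal form.
\end{abstract}

\section{Introduction}

In \cite{DP} A. Degasperis and M. Procesi turned the multiscale expansion of a dispersive wave equation into a test of integrability. One looks for small solutions
\beq
u=\ep\left(A_1e^{i(k_0x-\omega_0t)}+\text{c.c.}\right)+O(\ep^2)
\eeq
whose amplitudes depend on the slow variables $\xi=\ep x$ and $t_m=\ep^mt$. At the leading order $A_1$ obeys a nonlinear Schr\"odinger (NLS) equation, whether or not the original equation is integrable \cite{ZK,CE}. At higher orders, secular terms are removed by letting $A_1$ evolve in $t_3,t_4,\dots$ according to the NLS hierarchy \cite{DMS}. Each of the corrections $A_2,A_3,\dots$ must then satisfy one equation for every slow time, and the compatibility of these equations restricts the original one. An equation that meets the restrictions up to a given order is called \emph{asymptotically integrable} of that order.

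The best known application concerns the family
\beq\label{family}
u_t+c_0u_x+\gamma u_{xxx}-\alpha^2u_{xxt}=(c_1u^2+c_2u_x^2+c_3uu_{xx})_x.
\eeq
The first few orders select the KdV equation, the Camassa--Holm equation and the equation now named after Degasperis and Procesi. The integrability of the last one had to be established afterwards, by a separate construction \cite{DHH}. The test has since been carried over to lattice equations \cite{HLPS,S,HLS}. Its counterpart for long waves is the theory of normal forms and obstacles of Y. Kodama \cite{Ko,KM,HK}.

These methods provide necessary conditions. It has been conjectured that an equation which is asymptotically integrable of every order is integrable (see e.g. \cite{HLS}), but we know of no proof for a general class of equations. The difficulty is that the test sees only a formal neighbourhood of one wave number, and only interactions that are balanced between $k_0$ and $-k_0$. It supplies no candidate for a symmetry of the original equation.

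Resonances also underlie two other approaches. V. Zakharov and E. Schulman \cite{ZS} showed that an additional integral of a Hamiltonian system forces its non-degenerate resonant amplitudes to vanish. The symbolic method \cite{SW,MN} translates the existence of a symmetry into divisibility conditions, and led in \cite{SW} to the classification of homogeneous polynomial evolution equations of positive weight. Both take an integral or a symmetry as their starting point, whereas here the symmetries have to be produced.

\bigskip

We work with scalar equations satisfying the hypotheses (H1)--(H3) of Section 2. Systems, and equations with a singular dispersion curve such as those of Boussinesq and Toda, are not treated. Our results are the following.
\begin{itemize}
\item An equation that passes the Degasperis--Procesi test at all orders for one non-resonant carrier has infinitely many commuting local symmetries (Theorem \ref{main}). As in \cite{MN}, the symmetries are formal power series in $u$. For analytic equations $u_t=\p_x^du+f(u,\dots,\p_x^{d-1}u)$ they converge and have finite order.
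\item Integrability is equivalent to the vanishing of the amplitudes of all non-trivial resonances of four or more waves. This is a converse, in terms of symmetries, to the theorem of Zakharov and Schulman. Nothing is assumed about three-wave resonances. We prove that they are forced to close up into finite sets.
\item For a fixed linear part and a nonlinearity depending polynomially on finitely many parameters, the test is conclusive at a finite order (Theorem \ref{finite}).
\item An equation whose Kodama normal form has no obstacle at any order is integrable (Theorem \ref{kodama}).
\end{itemize}

Section 2 contains the definitions and the main theorem. Section 3 studies the geometry of resonances, which is used in Section 4 to pass from one carrier to all wave numbers. Section 5 deals with three-wave resonances, and the symmetries are constructed in Section 6. Section 7 treats finite families, long waves and convergence.

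\section{Symmetries and multiscale expansions}

\subsection{The class of equations}

Each of the variables $x,t$ may be continuous or integer. We write $e_p=e^{i(kx-\omega t)}$, where $p=(k,\omega)\in\CC^2$ and $k$ (resp. $\omega$) is taken modulo $2\pi$ if $x$ (resp. $t$) is discrete. The points $p$ form an affine algebraic group $G$, written additively, with coordinates $k$ or $e^{\pm ik}$ and $\omega$ or $e^{\pm i\omega}$. We set $[n]=\{1,\dots,n\}$ and $p_I=\sum_{i\in I}p_i$, and use the same notation for other partial sums.

A \emph{local expression} is a formal series $S=\sum_{n\ge1}S^{(n)}$, where $S^{(n)}$ is a homogeneous polynomial of degree $n$, with complex coefficients, in $u$ and its derivatives and shifts in both variables. Its $n$-th \emph{symbol} $S_n$ is the coefficient of $\zeta_1\cdots\zeta_ne_{p_{[n]}}$ in $S^{(n)}[\sum\zeta_ie_{p_i}]$. The symbols are exactly the symmetric regular functions on $G^n$.

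We consider an equation
\beq\label{eq}
E[u]=Pu-F[u]=0,
\eeq
where $P$ is linear, with symbol $P(p)$, and $F$ is a local expression without linear part. Let $C=\{P=0\}\subset G$ be the dispersion curve. The following hypotheses are in force throughout.
\begin{itemize}
\item[(H1)] $C$ is irreducible, $dP\neq0$ on $C$, $C=-C$, and $C$ is not a straight line in the variables $(k,\omega)$.
\item[(H2)] No non-zero translation preserves $C$, and $\pi_1(C)\to\pi_1(G)$ is onto.
\item[(H3)] If $0\in C$, then either $F_2(p,-p)=0$ for all $p\in C$, or $F_2(0,p)=0$ for all $p\in C$.
\end{itemize}
For differential equations (H2) follows from (H1). Hypothesis (H3) holds for conservation laws and for equations in potential form. When it fails, a generic wave train creates a mean field of order $\ep$ that acts back on it, and the expansion does not start with the NLS equation.

\medskip
{\bf Examples.} The hypotheses hold for \eqref{family} with $\gamma+c_0\alpha^2\ne0$, and for $u_{tt}-u_{xx}+f(u)=0$ with $f(0)=0$, $f'(0)\neq0$. Hypotheses (H1) and (H2) also hold for lattice equations with linear part $\dot u_x-\sum_{j>0} c_j(u_{x+j}-u_{x-j})$, if $\gcd\{j:c_j\ne0\}=1$, and for quad-equations with linear part $a(u_{00}\pm u_{11})+b(u_{10}\pm u_{01})$, if $ab(a^2-b^2)\ne0$.
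\medskip

Let $\mathcal I$ be the ideal generated by the derivatives and shifts of $E$. A local expression \emph{vanishes on the equation} if it agrees with elements of $\mathcal I$ up to arbitrarily high degree. Denote by $S_*$ the linearization of $S$. A local expression $Q$ is a \emph{symmetry} if $E_*Q$ vanishes on the equation, and two symmetries \emph{commute} if $Q_*\tilde Q-\tilde Q_*Q$ does.

\begin{definition}
Equation \eqref{eq} is integrable if it has pairwise commuting symmetries whose linear symbols span an infinite-dimensional space of functions on $C$.
\end{definition}

\subsection{The test}

A point $p_0=(k_0,\omega_0)\in C$ is an \emph{admissible carrier} if
\begin{enumerate}
\item near $p_0$ the curve is a graph $\omega(k_0+\kappa)=\sum_{m\ge0}\omega_m\kappa^m$, with $\omega_2\ne0$;
\item $\alpha p_0\notin C$ for all integers $\alpha$ with $|\alpha|\ge2$;
\item when $0\in C$, the tangents to $C$ at $0$ and $p_0$ are not parallel.
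\end{enumerate}
These are the usual non-resonance conditions.

Introduce amplitudes $A_j^\pm(\xi)$ of charge $\pm1$, the charge of a product being the sum of the charges. An \emph{amplitude expression} is a formal power series in the $A_j^\pm$ whose symbols, defined by means of the exponentials $e^{i\kappa_j\xi}$, are rational functions having products of partial sums $\kappa_I$ as denominators. This class contains the differential polynomials and is closed under products, substitutions and $\p_\xi^{\pm1}$.

\begin{definition}\label{test}
Equation \eqref{eq} is asymptotically integrable of order $N$ at $p_0$ if there exist commuting flows, given by amplitude expressions,
\beq\label{flows}
\p_{t_m}A_j^\pm=\mp i\omega_m(\mp i\p_\xi)^mA_j^\pm+(\text{nonlinear terms of charge }\pm1),\quad 1\le j,m\le N,
\eeq
with no nonlinear terms for $m=1$, and amplitude expressions $u_{j,\alpha}$ of charge $\alpha$ and degree at least two, such that
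\beq\label{ansatz}
u=\sum_{j=1}^N\ep^j\Big(A_j^+e_{p_0}+A_j^-e_{-p_0}+\sum_{\alpha\neq\pm1}u_{j,\alpha}e_{\alpha p_0}\Big)
\eeq
satisfies $E[u]=O(\ep^{N+1})$ when $\xi=\ep x$ and $t_m=\ep^mt$.
\end{definition}

Shifts act on the slow variables by Taylor expansion. In the original test \cite{DP,D} the flows are required to have the form
$$\p_{t_m}A_1=K_m[A_1],\qquad \p_{t_m}A_j=K_{m*}A_j+f_{m,j}[A_1,\dots,A_{j-1}],$$
where the $K_m$ belong to the NLS (or linear Schr\"odinger) hierarchy and the $f_{m,j}$ are differential polynomials. The conditions of the test say that these flows commute. Thus an equation that passes the original test at all orders satisfies Definition \ref{test} for all $N$.

\subsection{Multi-wave solutions}

Since $C$ is irreducible, (H2) implies that
\beq\label{fin}
\{p\in C:\ g+p\in C\}\ \text{ is finite for every } g\ne0.
\eeq
In particular, the sum of two or more independent generic points of $C$ is a generic point of $G$. Take generic $p_1,\dots,p_n\in C$ and commuting parameters with $\zeta_i^2=0$, and put $\zeta^I=\prod_{i\in I}\zeta_i$. Equation \eqref{eq} has a unique \emph{$n$-wave solution} (compare \cite{R})
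\beq\label{nwave}
u=\sum_{\emptyset\ne I\subset[n]}U_I\,\zeta^Ie_{p_I},\qquad U_{\{i\}}=1.
\eeq
It is determined by the recursion
\beq\label{rec}
P(p_I)U_I=M_I:=\sum_{m\ge2}\ \sum_{I=I_1\sqcup\dots\sqcup I_m}F_m(p_{I_1},\dots,p_{I_m})\,U_{I_1}\cdots U_{I_m},
\eeq
where the partitions are unordered. We write $U_n=U_{[n]}$ and $M_n=M_{[n]}$. These are symmetric rational functions on $C^n$, and \eqref{rec} extends them to $G^n$.

Iterating \eqref{rec} expresses $U_n$ as a finite sum of \emph{tree terms}. Each is a regular function divided by $\prod_IP(p_I)$, where any two of the sets $I$ are nested or disjoint. The terms whose denominator includes $P(p_{[m]})$ add up to
\beq\label{factor}
U_m(p_1,\dots,p_m)\,U_{n-m+1}(p_{[m]},p_{m+1},\dots,p_n).
\eeq

The \emph{resonant manifold} is the hypersurface
$$Z_n=\{(p_1,\dots,p_n)\in C^n:\ p_{[n]}\in C\}.$$
On it we put $p_{n+1}=-p_{[n]}$, so that $Z_n$ describes resonances of $n+1$ waves. We call \emph{trivial} the components of $Z_2$ on which some $p_i$ vanishes, and the components of $Z_3$ on which some $p_i+p_j$ vanishes. The equation is \emph{elastic} if, for every $n\ge3$, the function $U_n$ has no pole along the non-trivial components of $Z_n$.

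\begin{theorem}\label{main}
Let $p_0$ be an admissible carrier. The following are equivalent:
\begin{enumerate}
\item[(i)] equation \eqref{eq} is asymptotically integrable of every order at $p_0$;
\item[(ii)] it is elastic;
\item[(iii)] it is integrable.
\end{enumerate}
\end{theorem}

The proof occupies Sections 3--6.

\section{Resonant manifolds}

We begin with two geometric facts. For $\omega=k^d$ the second one is among the irreducibility results of F. Beukers used in \cite{SW}.

\begin{lemma}\label{geom}
(a) Let $W$ be a non-trivial component of $Z_n$, $n\ge3$, and let $I\subset[n+1]$ with $2\le|I|\le n-1$. Then $p_I:W\to G$ is dominant.

(b) $Z_n$ is irreducible for $n\ge4$.
\end{lemma}

\begin{proof}
Let $\sigma_m:C^m\to G$ be the sum. By \eqref{fin} the fibres of $\sigma_2$ are finite, except for the curve $\sigma_2^{-1}(0)$. Fixing one point at a time, we see that for $m\ge3$ all fibres of $\sigma_m$ have dimension at most $m-2$.

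We have $\dim W=n-1$. The fibre of $p_I$ over $g$ lies in $\sigma_{|I|}^{-1}(g)\times\sigma_{n+1-|I|}^{-1}(-g)$, so for $g\ne0$ its dimension is at most $n-3$. The fibre over $0$ is not all of $W$: for $n=3$ this is the definition of non-triviality, and for $n\ge4$ its dimension is at most $n-2$. This proves (a).

Next we show that the generic fibre of $\sigma_3$ is irreducible. Let $Y\to G$ be the normalization of $G$ in the algebraic closure of $\CC(G)$ inside $\CC(C^3)$. The map $\sigma_3$ factors through $Y$, and we must prove that $Y=G$. Choose a proper closed set $B\subset G$ outside which $\sigma_2$ is a finite unramified covering. For each $c\in C$ the map $\sigma_2+c$ factors through $Y$, so the branch locus of $Y$ lies in $B+c$. If this locus contained an irreducible curve $B'$, the irreducible set $B'-C$ would lie in $B$. All the curves $g-C$, $g\in B'$, would then coincide, against (H2). By purity of the branch locus, $Y\to G$ is unramified. A translate of $C$ lifts to $Y$ and $\pi_1(C)\to\pi_1(G)$ is onto, so the covering has degree one.

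Finally, for $n\ge4$, project $Z_n$ to $(p_4,\dots,p_{n+1})\in C^{n-2}$. The fibres are fibres of $\sigma_3$. They have dimension at most one, so every component of $Z_n$ dominates $C^{n-2}$. The generic fibre is irreducible because $\sigma_{n-2}$ is dominant. This proves (b).
\end{proof}

By (a), $M_n$ is regular at a generic point of $W$, and any two of $p_1,\dots,p_{n+1}$ are there independent generic points of $C$. Their tangents are not parallel, so $P(p_{[n]})$ has a simple zero along $W$. Hence elasticity means that the \emph{amplitude} $M_n$ vanishes on every such $W$. The zero of $P(p_{[n]})$ is simple along the trivial components too, since there again the tangents at $p_1,\dots,p_{n+1}$ are generically not all parallel.

\begin{proposition}\label{odd}
If $M_n$ vanishes on $Z_n$ for all odd $n\ge5$, the equation is elastic.
\end{proposition}

\begin{proof}
Suppose that $M_m\not\equiv0$ on a non-trivial component $W$ of $Z_m$, $m\ge3$, and let $n=2m-1$. Choose a generic point $(p_1,\dots,p_m)\in W$. Then $q=p_{[m]}$ is generic in $C$, and we can choose a generic point $(q,p_{m+1},\dots,p_n)$ in the fibre of $W$ over $q$. The point $(p_1,\dots,p_n)$ lies in $Z_n$.

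We claim that $P(p_I)\ne0$ for all $I\subset[n]$ with $2\le|I|<n$ and $I\ne[m]$. Put $I'=I\cap[m]$ and $I''=I\setminus[m]$. If $I'$ or $I''$ is empty, or if $I'=[m]$, the claim is Lemma \ref{geom}(a) for one of the two copies of $W$. In the remaining case keep $q$ fixed. The two groups of variables move independently, and by Lemma \ref{geom}(a) both $p_{I'}$ and $p_{I''}$ are non-constant. If their sum stayed in $C$, infinitely many translates of one curve would lie in $C$, against (H2).

By \eqref{factor}, the function $P(p_{[m]})M_n$ is therefore regular at our point, with value
$$M_m(p_1,\dots,p_m)\,M_m(q,p_{m+1},\dots,p_n)\ne0.$$
This is impossible, because it vanishes on a dense subset of $Z_n$.
\end{proof}

A component of $Z_2$ is called \emph{active} if it is non-trivial and $U_2$ has a pole along it. Integrable equations can have active components, as the Sawada--Kotera equation does.

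\begin{lemma}\label{pair}
For an elastic equation, every polar divisor of $U_n$ is of the form $p_i=0$, or $p_i+p_j=0$, or $(p_i,p_j)\in T$ with $T$ active. The poles of $U_3$ along $p_i+p_j=0$ are at most simple.
\end{lemma}

\begin{proof}
The first statement follows from \eqref{rec} by induction: for $n\ge3$, division by $P(p_{[n]})$ can add only trivial components to the poles of $M_n$. For the second, it suffices to show that $M_3$ is regular along $p_1+p_2=0$. The only term in doubt is
$$F_2(p_1+p_2,p_3)F_2(p_1,p_2)/P(p_1+p_2).$$
Its denominator vanishes only if $0\in C$. In that case the zero is simple, and the numerator vanishes by (H3).
\end{proof}

\section{From one carrier to all wave numbers}

In this section we prove that (i) and (ii) in Theorem \ref{main} are equivalent. Let $p_i=\pi_i(\ep\kappa_i)$, where the $\pi_i$ are local parametrizations of $C$. For $|I|\ge2$ write
\beq\label{lead}
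P(p_I)=\ep^{d_I}\big(L_I(\kappa)+O(\ep)\big),
\eeq
with $L_I$ a non-zero polynomial. Then $U_n$ becomes a Laurent series in $\ep$ whose coefficients are rational in $\kappa$, with products of the $L_I$ as denominators.

These coefficients can be read from approximate solutions. Suppose that series $\tilde U_I$ with $\tilde U_{\{i\}}=1$ satisfy \eqref{rec} up to $O(\ep^l)$, with $l$ large. Induction on $|I|$ gives
\beq\label{approx}
\tilde U_I=U_I+O(\ep^{l-l_0}),
\eeq
where $l_0$ depends only on $n$ and the $d_I$.

\begin{lemma}\label{local}
Let $n\ge4$, and let $L_{[n]}$ be an irreducible polynomial that divides no other $L_I$. If no Laurent coefficient of $U_n$ has a pole along $L_{[n]}=0$, then $M_n$ vanishes on $Z_n$.
\end{lemma}

\begin{proof}
Choose a smooth point $\kappa^*$ of $L_{[n]}=0$ at which the other $L_I$ do not vanish. Near $(\kappa,\ep)=(\kappa^*,0)$ the functions $g=\ep^{-d_{[n]}}P(p_{[n]})$ and $h=\ep^lM_n$, for large $l$, are holomorphic, and $g,\ep$ are part of a coordinate system. By assumption $h/g$ is a formal power series in $\ep$ with coefficients holomorphic at $\kappa^*$. So $g$ divides the Taylor series of $h$, and $h$ vanishes on $g=0$. For a fixed small $\ep\ne0$, the set $g=0$ is a non-empty open piece of $Z_n$, which is irreducible.
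\end{proof}

We now fix signs $s_i=\pm1$ and take
\beq\label{diag}
p_i=\big(s_ik_0+\ep\kappa_i,\ s_i\,\omega(k_0+\ep s_i\kappa_i)\big).
\eeq
For $s_I=\pm1$ define
$$\rho_m(I)=\sum_{i\in I}s_i^{m+1}\kappa_i^m-s_I^{m+1}\kappa_I^m.$$
As the carrier is admissible, we have, up to non-zero constant factors in $L_I$,
\beq\label{orders}
(d_I,L_I)=\begin{cases}(2,\rho_2(I))&\text{if }s_I=\pm1,\\ (1,\kappa_I)&\text{if } s_I=0\text{ and }0\in C,\\ (0,1)&\text{otherwise.}\end{cases}
\eeq

\begin{proposition}\label{suff}
If the equation is asymptotically integrable of every order at $p_0$, it is elastic.
\end{proposition}

\begin{proof}
Let $n=2r-1\ge5$ and choose signs with $s_{[n]}=1$. In suitable linear coordinates $\rho_m([n])$ is the restriction of $\sum_{j=1}^r(x_j^m-y_j^m)$ to the hyperplane $\sum x_j=\sum y_j$. Thus $\rho_2([n])$ is a quadratic form of rank $n-1\ge4$. It is irreducible, and it divides no other $\rho_2(I)$, since these have rank $|I|-1$. Nor does it divide $\rho_m([n])$ for $m\ge3$. Indeed, starting from a generic point with $x=y$, one can change $\sum x_j^m$ while keeping $y$, $\sum x_j$ and $\sum x_j^2$ fixed.

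There is an $m_0\ge3$ with $\omega_{m_0}\ne0$. Otherwise the odd rational function $d^2\omega/dk^2$ on $C$ would be a non-zero constant. Take $N\ge m_0$, and look for a solution of \eqref{flows} of the form
$$A_j^\pm=\sum_{I:\,s_I=\pm1}V_{j,I}\prod_{l\in I}\zeta_l\exp i\Big(\kappa_l\xi-\sum_{m=1}^N\omega_ms_l^{m+1}\kappa_l^mt_m\Big),\qquad V_{j,\{l\}}=\delta_{j1}.$$
The $m$-th flow expresses $\omega_m\rho_m(I)V_{j,I}$ as a polynomial in the $V_{j',I'}$ with $I'\subsetneq I$, whose coefficients have only partial sums in their denominators. We use the flow $m=2$ to define the $V_{j,I}$. The other flows are then satisfied too. In fact, by commutativity the difference of the two sides of \eqref{flows} solves the linearized $t_2$-equation. It has no terms linear in the $\zeta_l$, so it vanishes by induction on $|I|$.

For $I\ne[n]$, the definition shows that $V_{j,I}$ has no pole along $\rho_2([n])=0$. The flow $m_0$ then shows that $V_{j,[n]}$ has no such pole either.

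Substituting this solution in \eqref{ansatz} gives a sum of the form \eqref{nwave}, with coefficients $\ep^{|I|}\tilde U_I$ and with frequencies correct up to $O(\ep^{N+1})$. Here $\ep^n\tilde U_{[n]}=\sum_j\ep^jV_{j,[n]}$, and the $\tilde U_I$ satisfy \eqref{rec} up to $O(\ep^{N+1-n})$. Since $N$ is arbitrary, \eqref{approx} shows that no Laurent coefficient of $U_n$ has a pole along $\rho_2([n])=0$. We conclude by Lemma \ref{local} and Proposition \ref{odd}.
\end{proof}

The converse is the principle on which the test was built \cite{DP,S}. We include a proof in the form of Definition \ref{test}.

\begin{proposition}
An elastic equation is asymptotically integrable of every order at every admissible carrier.
\end{proposition}

\begin{proof}
By admissibility, $\pm(p_0,p_0)\notin Z_2$, and $(p_0,-p_0)$ is a smooth point of $Z_2$ if it belongs to it. So the only divisors of Lemma \ref{pair} through $(s_1p_0,\dots,s_np_0)$ are of the form $\kappa_i+\kappa_j=0$. The Laurent coefficients of $U_n$ at \eqref{diag} are therefore symbols of amplitude expressions.

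Let $\nu_I$ be the order in $\ep$ of $\ep^{|I|}U_I$. Call the equation \emph{potential} if $0\in C$ and $F_2(p,-p)\not\equiv0$, in which case $F_2(0,p)\equiv0$. We claim that $\nu_I\ge1$, and that $\nu_I\ge2$ unless $s_I=\pm1$, or $s_I=0$ and the equation is potential. By induction, the quadratic terms of $\ep^{|I|}M_I$ have order at least $2$, and the others at least $3$. In view of \eqref{orders}, we only need the quadratic terms to have order at least $3$ in two cases.
\begin{itemize}
\item If $s_I=\pm1$, one factor has even charge. Either that factor has order at least $2$, or it has charge $0$, the equation is potential and $F_2=O(\ep)$.
\item If $s_I=0$, $0\in C$ and the equation is not potential, then either both factors have order at least $2$, or their charges are $1,-1$ and $F_2=O(\ep)$.
\end{itemize}

Now let $b^\pm=\sum_{j=1}^N\ep^jb_j^\pm$, where the $b_j^\pm$ evolve by the linear parts of \eqref{flows}. By \eqref{rec} and the claim, the series
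$$u=\sum_{n\ge1}\frac1{n!}\sum_{s_1,\dots,s_n}U_n(b^{s_1},\dots,b^{s_n})\,e_{s_{[n]}p_0},$$
in which $U_n$ acts as a multilinear symbol, is $O(\ep)$ and satisfies $E[u]=O(\ep^{N+1})$. Truncate it at order $N$ and call $A_j^\pm$ the coefficient of $\ep^je_{\pm p_0}$. Then $A_j^\pm=b_j^\pm+(\text{nonlinear terms})$ is an invertible change of variables. It turns the linear flows into commuting flows \eqref{flows}, and $u$ into \eqref{ansatz}.
\end{proof}

\section{Three-wave resonances}

The linear symbol $\Omega$ of a symmetry has to satisfy
\beq\label{add}
\Omega(p_1)+\Omega(p_2)=\Omega(p_1+p_2)\quad\text{on every active component.}
\eeq
Our aim is to show that elasticity guarantees many solutions of this functional equation.

\begin{theorem}\label{triads}
For an elastic equation, the poles of $U_2$ along active components are simple, and the odd regular functions on $C$ satisfying \eqref{add} form an infinite-dimensional space.
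\end{theorem}

If there are no active components, take the odd powers of a non-zero odd function. In the rest of the section we assume that the equation is elastic and has an active component.

\subsection{Finiteness}

Let $\KK$ be an algebraic closure of $\CC(C)$. A \emph{wave} is a point of $C(\KK)\setminus C(\CC)$, that is, a non-constant algebraic function with values in $C$. The group $\Gamma=\mathrm{Aut}(\KK/\CC)$ acts transitively on waves, and \eqref{fin} remains true over $\KK$.

A pair of waves $(a,b)$ is \emph{active of order $e$} if it lies on an active component along which $U_2$ has a pole of order $e$. It is \emph{opposite} if $a+b=0$. By \eqref{fin}, none of $p_1,p_2,p_1+p_2$ is constant on a non-trivial component of $Z_2$. Hence the sum of an active pair is a wave, and every wave belongs to a pair on each active component.

Given waves $a_1,\dots,a_n$, represent them as holomorphic germs $a_i(z)$ of a common parameter. We choose the base point $z=0$ generically, so that $a_i'(0)\neq0$ and each of the finitely many algebraic conditions used below holds at $z=0$ only if it holds identically. By Lemma \ref{pair}, the germ
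$$\Phi(z_1,\dots,z_n)=U_n\big(a_1(z_1),\dots,a_n(z_n)\big)$$
has poles only on those diagonals $z_i=z_j$ for which $(a_i,a_j)$ is active or opposite. If $(a_1,a_2)$ is active of order $e$, then $P(p_1+p_2)$ is the only denominator vanishing on $z_1=z_2$, and \eqref{factor} gives
\beq\label{ope}
(z_2-z_1)^e\,\Phi\big|_{z_2=z_1}=\gamma(z_1)\,U_{n-1}\big((a_1+a_2)(z_1),a_3(z_3),\dots,a_n(z_n)\big)
\eeq
with $\gamma(0)\ne0$. Put $C_0=C\cup\{0\}$.

\begin{lemma}\label{vanish}
Let $j\in J\subset[n]$ and suppose $a_J\notin C_0$. For any holomorphic germ $f$, the iterated residue of $f\Phi$ at $z_i=z_j$, $i\in J\setminus\{j\}$, taken in any order, is zero.
\end{lemma}

\begin{proof}
It suffices to treat one tree term, near a point where the $z_i$, $i\in J$, have a common generic value and the other variables are generic. A factor $P(p_I)$ that vanishes at this point cannot have $I\supset J$. For $I=J$ this is because $a_J\notin C$, and for larger $I$ it follows from $a_J\ne0$ and \eqref{fin}.

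So the sets $I\cap J$ attached to the vanishing factors are proper subsets of $J$, and any two are nested or disjoint. Let $J'$ be the largest one containing $j$, or $\{j\}$ if there is none, and let $J''=J\setminus J'\ne\emptyset$. The term has the form $hg'g''$, where $h$ is holomorphic, $g'$ does not depend on the variables in $J''$, and $g''$ does not depend on those in $J'$.

Let $l$ be the first element of $J''$ in the order of the residues. The preceding residues produce a finite sum of terms of the same form, with the same $g''$. As $g'$ is independent of $z_l$ and $g''$ is independent of $z_j$, none of these has a pole along $z_l=z_j$.
\end{proof}

A \emph{chain} from $v$ to $r$ is a sequence of waves $a_1=v,a_2,\dots,a_n$, $n\ge1$, with $a_{[n]}=r$ and with all the pairs $(a_{[j-1]},a_j)$, $2\le j\le n$, active. We call $a_2,\dots,a_n$ its steps. Let $R(v)$ be the set of end points of chains from $v$. The next proof uses the representation of commutators by contours, familiar from vertex algebras \cite{Kac}.

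\begin{proposition}
The set $R(v)$ is finite.
\end{proposition}

\begin{proof}
Take a chain from $v$ to $r\ne v$, whose successive pairs have orders $e_2,\dots,e_n$. Put $\Psi=\Phi\prod_{j\ge2}(z_j-z_1)^{e_j-1}$ and set $z_1=0$. To a word containing each of the non-commuting letters $X_2,\dots,X_n$ once, we attach the integral over small concentric circles
$$[\![X_{i_n}\cdots X_{i_2}]\!]=(2\pi i)^{1-n}\oint_{0<|z_{i_2}|<\dots<|z_{i_n}|}\Psi\,dz_2\cdots dz_n,$$
and we extend by linearity. Repeated use of \eqref{ope} gives $[\![X_n\cdots X_2]\!]\ne0$.

By the Poincar\'e--Birkhoff--Witt theorem, $X_n\cdots X_2$ is a linear combination of products $\ell_s\cdots\ell_1$. Here $\ell_j$ is a nested commutator $[X_i,[X_{i'},\dots]]$ of the letters in a set $B_j$, and the $B_j$ form a partition of $\{2,\dots,n\}$. The order of the basis in that theorem is arbitrary. We choose it so that the factors with $v+a_{B_j}\notin C_0$ stand to the right of all the others. Fix one such product with $[\![\ell_s\cdots\ell_1]\!]\ne0$.

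All poles of $\Psi$ lie on diagonals. Hence the contours for $X_i\ell$ and $\ell X_i$ differ by a small circle described by $z_i$ around the variables of $\ell$. Inductively, the contour for $\ell_j$ consists of small nested circles about one variable of $B_j$, which itself runs over the $j$-th circle about $0$. The integral can thus be computed by taking first an iterated residue over $B_j$. By expanding $\ell_j\cdots\ell_1$ into words, it can also be computed by taking first iterated residues over $\{1\}\cup B_1\cup\dots\cup B_j$. Lemma \ref{vanish} gives
$$a_{B_j}\in C_0,\qquad v+a_{B_1}+\dots+a_{B_j}\in C_0\qquad(1\le j\le s).$$
In particular $v+a_{B_1}\in C_0$. By our choice of order, $v+a_{B_j}\in C_0$ for every $j$.

For $g\ne0$, the set $\Pi(g)=\{y\in C_0:g+y\in C_0\}$ is finite by \eqref{fin}. Let $y$ be the last non-zero term of $a_{B_1},\dots,a_{B_s}$. We have shown that $y\in\Pi(v)$ and $r-y\in\Pi(y)$. This leaves finitely many possibilities for $r$.
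\end{proof}

By transitivity of $\Gamma$, all the sets $R(v)$ have the same cardinality. If $r\in R(v)$, then $R(r)\subset R(v)$, and so $R(r)=R(v)$. The waves are therefore divided into finite classes, and $a$, $b$, $a+b$ lie in one class whenever $(a,b)$ is active.

\subsection{The structure of a class}

Consider the span of a class $R$ in $G(\KK)\otimes_{\mathbb Z}\mathbb R$. Waves are not torsion points, so they give non-zero vectors. The stabilizer of $R$ in $\Gamma$ is transitive on $R$ and acts on the span through a finite group. By averaging we obtain a scalar product with $\langle a,a\rangle=2$ for all $a\in R$. Then
\beq\label{angle}
\langle a,b\rangle=-1\ \text{ for active pairs},\qquad \langle a,b\rangle=-2\ \text{ for opposite pairs}.
\eeq
The second statement of the next lemma is an analogue of the flipping rule of affine Toda theories (see \cite{DoP}).

\begin{lemma}\label{flip}
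All active pairs have order one. If $(a,b)$ and $(a+b,c)$ are active and $c\ne-a,-b$, then either $(b,c)$ and $(a,b+c)$ are active, or $(a,c)$ and $(a+c,b)$ are active.
\end{lemma}

\begin{proof}
Let $e$ be the largest order that occurs. Take pairs $(a,b)$ and $(a+b,c)$ of order $e$, and form $\Phi$ for $(a,b,c)$. By \eqref{ope}, the leading coefficient of $\Phi$ along $z_1=z_2$ has a pole of order $e$ at $z_3=z_2$. So at least one of $(a,c)$ and $(b,c)$ is active or opposite. By \eqref{angle} and $\langle a,c\rangle+\langle b,c\rangle=-1$, exactly one is. Exchanging $a$ and $b$ if necessary, we may assume it is $(b,c)$. Then
$$\Phi=\frac{h}{(z_1-z_2)^e(z_3-z_2)^{e'}}$$
with $h$ holomorphic. Here $e'\le e$ is the order of $(b,c)$ if this pair is active, and $e'=1$ if it is opposite, by Lemma \ref{pair}. Comparison with \eqref{ope} gives $e'=e$ and $h(0)\ne0$. In the opposite case it follows that $e=1$.

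Suppose that $(b,c)$ is active. The only singular terms of $M_3$ are holomorphic multiples of $U_2(p_1,p_2)$ and $U_2(p_2,p_3)$. Since $P(p_{[3]})\Phi=M_3$ and $h$ is a unit, $P(p_{[3]})$ belongs to the ideal generated by $(z_1-z_2)^e$ and $(z_3-z_2)^e$. Up to a unit, $P(p_{[3]})$ equals
$$\Delta=\omega_a(z_1)+\omega_b(z_2)+\omega_c(z_3)-\omega\big(k_a(z_1)+k_b(z_2)+k_c(z_3)\big),$$
where $a=(k_a,\omega_a)$, and so on, and $\omega(k)$ is the branch of $C$ through $a+b+c$. If $e\ge2$, we would get $\p_{z_1}\p_{z_3}\Delta(0)=0$. But this derivative is $-\omega''k_a'k_c'$, which is non-zero at a generic base point. Hence $e=1$.

The preceding discussion now applies to any two active pairs $(a,b)$, $(a+b,c)$. If $c\ne-a,-b$, we may assume that $(b,c)$ is active. As $h(0)\ne0$, the residue of $\Phi$ at $z_3=z_2$ has a pole at $z_1=z_2$. By \eqref{ope}, and because $a+b+c\ne0$, the pair $(a,b+c)$ is active.
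\end{proof}

\begin{lemma}\label{sym}
For every wave $v$ we have $-v\in R(v)$.
\end{lemma}

\begin{proof}
By transitivity of $\Gamma$ it is enough to find one opposite pair in $R(v)$. Suppose there is none. If $(v,b)$ is active then $v\in R(v+b)$, so there are chains from $v$ to $v$ with at least one step. Take a shortest one, with steps $b_1,\dots,b_m$, and apply Lemma \ref{flip} to two consecutive steps. The first alternative would shorten the chain, so the two steps can be interchanged. In this way every step can be moved to the first place. Hence $\langle v,b_j\rangle=-1$ for all $j$, which contradicts $\sum b_j=0$.
\end{proof}

\subsection{Additive functions}

\begin{proof}[Proof of Theorem \ref{triads}]
The poles are simple by Lemma \ref{flip}. Take a non-constant regular function $\varphi$ on $C$. The coefficients of $\prod_{r\in R(v)}(X-\varphi(r))$ are fixed by the stabilizer of $v$ in $\Gamma$. They are therefore rational functions of $v$, and they are not all constant. This gives a non-constant $\lambda\in\CC(C)$ that takes a single value on each class. It is even by Lemma \ref{sym}, and $\lambda(p_1)=\lambda(p_2)=\lambda(p_1+p_2)$ on each active component $T$. Consequently the map
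\begin{gather*}
\delta:\CC(C)\to\CC(C)\oplus\bigoplus_T\CC(T),\\
\delta\Omega=\Big(\Omega(p)+\Omega(-p),\ \big(\Omega(p_1)+\Omega(p_2)-\Omega(p_1+p_2)\big)\big|_T\Big)
\end{gather*}
is a linear map between finite-dimensional spaces over $\CC(\lambda)$. We need infinitely many independent elements of $\ker\delta$ without poles on $C$.

Let $\bar C$ be the smooth completion of $C$ and let $s_0\in\bar C\setminus C$. Since $C$ is closed in $G$, one of the forms $dk,d\omega$ has a pole at $s_0$. Call it $d\theta$. After a M\"obius transformation of $\lambda$ we may assume that $s_0$ belongs to the set $S$ of poles of $\lambda$. The function $y=d\theta/d\lambda$ lies in $\ker\delta$.

Extend scalars to $\Lambda=\CC((\lambda^{-1}))$. Then $\CC(C)$ becomes the direct sum of its completions at the points of $S$, which are fields of Puiseux series in $\lambda^{-1}$. The fields $\CC(T)$ decompose in the same way. The components of $\delta$ are signed sums of $\Lambda$-embeddings between such fields, so they preserve the exponents of $\lambda$. Let $\eta$ be obtained from $y$ by keeping only the terms with exponent at least $-1$. It follows that $\eta\in(\ker\delta)\otimes\Lambda$. The component of $\eta$ at $s\in S$ vanishes exactly when $d\theta$ is regular at $s$. Thus it vanishes at the points of $S\cap C$, but not at $s_0$.

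Choose a basis $\Omega_i$ of $\ker\delta$ with poles only in $S$, multiplying by polynomials in $\lambda$ if necessary. Write $\eta=\sum c_i\Omega_i$ with $c_i\in\Lambda$, and put
$$\Omega^{(m)}=\sum_i(\lambda^mc_i)_+\,\Omega_i\in\ker\delta,\qquad m\ge0,$$
where $(\cdot)_+$ is the polynomial part. The poles of $\Omega^{(m)}-\lambda^m\eta$ on $S$ have order bounded independently of $m$. So the $\Omega^{(m)}$ have poles of unbounded order at $s_0$, and of bounded order on $S\cap C$. Their span over $\CC$ is infinite-dimensional, and its elements that are regular on $C$ form a subspace of finite codimension.
\end{proof}

\section{The hierarchy of symmetries}

We now prove that (ii) and (iii) are equivalent. The first step is to observe that multi-wave solutions detect all local identities.

\begin{lemma}\label{detect}
If a local expression $S$ vanishes on the $m$-wave solutions for all $m<n$, then modulo $\mathcal I$ it has no terms of degree less than $n$. In particular, the coefficient of $\zeta^{[n]}e_{p_{[n]}}$ in its value on the $n$-wave solution is regular on $C^n$.
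\end{lemma}

\begin{proof}
If the lowest symbol $S_m$ has $m<n$, it vanishes on $C^m$. By (H1) it then lies in the ideal generated by $P(p_1),\dots,P(p_m)$, so it is the lowest symbol of an element of $\mathcal I$. Subtract this element and repeat. At the end, the coefficient in question is the $n$-th symbol of what remains.
\end{proof}

For a regular function $\Omega$ on $C$, let $D_\Omega=\sum_i\Omega(p_i)\zeta_i\p_{\zeta_i}$. If $u$ is the $n$-wave solution, $D_\Omega u$ solves the linearized equation. Extend $\Omega$ to a regular function on $G$. For a local expression $Q$ with $Q_1=\Omega$, the identity $Q[u]=D_\Omega u$ reads
\beq\label{Q}
\Big(\sum_{i=1}^n\Omega(p_i)-\Omega(p_{[n]})\Big)U_n=\sum_{m=2}^n\ \sum_{[n]=I_1\sqcup\dots\sqcup I_m}Q_m(p_{I_1},\dots,p_{I_m})\,U_{I_1}\cdots U_{I_m}.
\eeq

\begin{theorem}
Let the equation be elastic. Every odd regular function $\Omega$ on $C$ satisfying \eqref{add} is the linear symbol of a symmetry, and these symmetries commute. Hence the equation is integrable.
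\end{theorem}

\begin{proof}
Suppose that symbols $Q_1=\Omega,Q_2,\dots,Q_{n-1}$ have been found such that \eqref{Q} holds for fewer than $n$ waves. Then \eqref{Q} defines a symmetric rational function $Q_n$ on $C^n$. We show that it has no polar divisor. As $C^n$ is smooth and closed in $G^n$, it will then extend to a symbol.

Let $Q'$ be the local expression with symbols $Q_1,\dots,Q_{n-1}$. On the $n$-wave solution we have $Q'[u]=D_\Omega u-Q_n\zeta^{[n]}e_{p_{[n]}}$, and so
$$E_*Q'=-P(p_{[n]})\,Q_n\,\zeta^{[n]}e_{p_{[n]}}.$$
By Lemma \ref{detect}, $P(p_{[n]})Q_n$ is regular. Only the components of $Z_n$ remain to be examined.

For $n=2$ we have
\beq\label{Q2}
Q_2=\frac{\Omega(p_1)+\Omega(p_2)-\Omega(p_1+p_2)}{P(p_1+p_2)}\,F_2(p_1,p_2).
\eeq
The poles of $U_2$ lie on active or trivial components, and they are simple. The numerator vanishes on the former by \eqref{add}, and on the latter because $\Omega$ is odd.

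Let $n\ge3$. At a generic point of a non-trivial component, $U_n$ is regular by elasticity, and the other $U_I$ are regular by Lemma \ref{geom}(a). So $Q_n$ is regular there.

There remain the trivial components of $Z_3$, say $p_1+p_2=0$. The left side of \eqref{Q} is regular there, since $U_3$ has at most a simple pole and $\Omega$ is odd. On the right, the only term in doubt besides $Q_3$ is $Q_2(p_1+p_2,p_3)U_2(p_1,p_2)$. Its second factor has a pole, necessarily simple, only if $0\in C$ and $F_2(p,-p)\not\equiv0$. In that case $F_2(0,p)\equiv0$ by (H3). The fraction in \eqref{Q2} is regular along $p_1=0$, so $Q_2(0,p)\equiv0$ and the term is regular.

We have constructed a local expression $Q$ with $Q[u]=D_\Omega u$ on all multi-wave solutions. Thus $E_*Q$ vanishes on all of them. So does the commutator of two such expressions, because the operators $D_\Omega$ commute. By Lemma \ref{detect} both vanish on the equation. Theorem \ref{triads} provides infinitely many independent $\Omega$.
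\end{proof}

The last implication follows the argument of \cite{ZS}.

\begin{proposition}\label{nec}
An integrable equation is elastic.
\end{proposition}

\begin{proof}
Choose a symmetry $Q$ whose linear symbol $\Omega$ is not locally a linear combination of $1,k,\omega$ on $C$. On the $n$-wave solution, $Q[u]$ and $D_\Omega u$ solve the linearized equation and have the same terms linear in $\zeta$. They therefore coincide, and \eqref{Q} holds.

Let $n\ge4$ and suppose that $U_n$ has a pole along $Z_n$. The right side of \eqref{Q} has none, so $\sum\Omega(p_i)=\Omega(p_{[n]})$ on $Z_n$. The projection of $Z_n$ to $(p_1,p_2,p_3)\in C^3$ is dominant. Moving these three points with their sum fixed, we find that the vectors $(1,d\omega/dk,d\Omega/dk)$ at any three generic points of $C$ are linearly dependent. This contradicts the choice of $\Omega$. Proposition \ref{odd} now applies.
\end{proof}

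The proof of Theorem \ref{main} is complete.

\section{Finite tests, long waves and convergence}

\subsection{Families with finitely many parameters}

No order of the test is conclusive for all equations with a given linear part. For $m\ge4$, the equation $u_t=u_{xxx}+(u^m)_x$ is asymptotically integrable of every order $N<m$, with linear flows \eqref{flows}. It is not elastic, since $M_m$ is a non-zero multiple of $k_1+\dots+k_m$. Classification problems usually involve finitely many parameters, and there the situation is different.

\begin{theorem}\label{finite}
Fix $P$ and an admissible carrier $p_0$, and let each symbol $F_n$ depend polynomially on a fixed finite set of parameters. There is an $N$ such that every member of the family which satisfies (H3) and is asymptotically integrable of order $N$ at $p_0$ is integrable.
\end{theorem}

\begin{proof}
For odd $n\ge5$, consider the expansion of $U_n$ used in Proposition \ref{suff}. Each Laurent coefficient has a fixed denominator and a numerator that is polynomial in the parameters. The absence of a pole along $\rho_2([n])=0$ is thus a system of polynomial equations on the parameters. By Hilbert's basis theorem, finitely many of these systems imply all of them. The proof of Proposition \ref{suff} shows that a single sufficiently large order $N$ enforces those finitely many, and that all of them together imply elasticity.
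\end{proof}

The argument gives no explicit bound on $N$.

\subsection{Kodama's normal form}

Suppose that $0\in C$, and that near $0$ the curve is a graph $\omega=\omega_1k+\omega_3k^3+\dots$ with $\omega_3\ne0$. Let $K_m[w]=\p_\xi^mw+\dots$, $m$ odd, now denote the flows of the KdV hierarchy. Following \cite{Ko,HK}, we say that the equation has \emph{no obstacle up to order $N$} if there are constants $c_m$ and amplitude expressions $\phi_j[w]$ such that $E[u]=O(\ep^{N+1})$ whenever
\beq\label{kod}
u=\ep^2\Big(w+\sum_{j=1}^N\ep^j\phi_j[w]\Big),\qquad \xi=\ep x,\qquad w_t=\sum_{m\le N}c_m\ep^mK_m[w].
\eeq

\begin{theorem}\label{kodama}
An equation with no obstacle up to any order is integrable.
\end{theorem}

\begin{proof}
Take $n\ge4$ and $p_i=(\ep\kappa_i,\omega(\ep\kappa_i))$, and put $r_m(I)=\sum_{i\in I}\kappa_i^m-\kappa_I^m$. In \eqref{lead}, $L_I$ is a non-zero multiple of $r_3(I)$. The polynomial $r_3([n])$ is irreducible, by Lemma \ref{geom} and the paragraph following it, applied to $\omega=k^3$. It involves all the variables, so it divides no other $r_3(I)$. It does not divide $r_5([n])$, by the three-point argument in Proposition \ref{nec}.

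As in Proposition \ref{suff}, the flow $K_3$ determines an $n$-wave solution of the whole KdV hierarchy, and $K_5$ shows that its coefficients have no pole along $r_3([n])=0$. The same is then true of the coefficients of $u$ in \eqref{kod}.

The terms of $u$ linear in $\zeta$ have the form $\ep^2(1+O(\ep))\zeta_ie_{\tilde p_i}$. The equation gives $P(\tilde p_i)=O(\ep^{N-1})$, hence $\tilde p_i=p_i+O(\ep^{N-1})$. After rescaling the $\zeta_i$, we obtain a solution of \eqref{rec} up to an order that tends to infinity with $N$. By \eqref{approx} and Lemma \ref{local}, $M_n$ vanishes on $Z_n$. The equation is elastic by Proposition \ref{odd}, and so it is integrable.
\end{proof}

\subsection{Convergence of the symmetries}

For the evolution equations below, the series of Section 6 are symmetries in the classical sense. We write $u_j=\p_x^ju$.

\begin{proposition}
Let \eqref{eq} have the form $u_t=H=u_d+f(u,\dots,u_{d-1})$, with $d\ge3$ and $f$ analytic near the origin. After elimination of the $t$-derivatives, every symmetry $Q$ is an analytic function of finitely many $u_j$.
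\end{proposition}

\begin{proof}
Let $\p_Q$ denote differentiation along the flow $u_\tau=Q$. Linearizing the symmetry condition gives the operator identity
\beq\label{op}
[H_*,Q_*]=\p_t(Q_*)-\p_Q(H_*),
\eeq
in which $\p_Q(H_*)$ has order at most $d-1$.

Let $m\ge1$ bound the order of the linear part of $Q$. If some homogeneous part of $Q_*$ has order greater than $m$, take the one of lowest degree, with leading term $q\,\p_x^{m'}$. In that degree, the coefficient of $\p_x^{m'+d-1}$ in \eqref{op} gives $\p_xq=0$. Since $q$ has positive degree it vanishes, a contradiction. So $Q$ is a formal series in $u,\dots,u_m$.

Let $q_j=\p Q/\p u_j$. For $j\ge1$, the coefficient of $\p_x^{j+d-1}$ in \eqref{op} expresses $\p_xq_j$ in terms of $H$, $q_{j+1},\dots,q_m$ and their derivatives. A formal series $q$ in finitely many $u_l$ converges whenever $\p_xq$ does. This follows by descending induction on $l$ from the identity $\p_{u_{l+1}}\p_xq=\p_{u_l}q+\p_x\p_{u_{l+1}}q$. Hence $q_m,\dots,q_1$ converge, and $Q$ is the sum of a convergent series and a formal series $g(u)$.

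The coefficient of $\p_x^{d-1}$ in \eqref{op} now shows that $d\,g''(u)u_1+\p_g(\p f/\p u_{d-1})$ converges. Differentiate it with respect to $u_1$ and set $u_1=u_2=\dots=0$. The result is a linear equation
$$d\,g''+a(u)g'+b(u)g=c(u)$$
with analytic coefficients and no singularity at $u=0$. Therefore $g$ converges.
\end{proof}

\end{document}
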